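\documentclass[leqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Sch{\mathcal{S}}
\newcommand\w{\mathbf{w}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\dist{\operatorname{dist}}
\newcommand\supp{\operatorname{supp}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\epsilon{\varepsilon}

\begin{document}

\title[Dunkl Hardy spaces with complex multiplicities]
{The Hardy spaces $H^p$ in the rational Dunkl setting with complex multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when the Hardy space defined by the Dunkl heat maximal operator
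coincides with the atomic Hardy space built on Euclidean balls.
Results of this kind were known for nonnegative multiplicities and for the Dunkl measure.
We give a necessary and sufficient condition,
valid for every root system, every regular complex multiplicity,
every $0<p\le1$ and every measure which is finite and positive on balls.
For the Dunkl measure and $p=1$, the two spaces coincide
if and only if the Dunkl weight is locally integrable.
\end{abstract}

\maketitle

\section{Introduction}

The operators introduced by Dunkl in \cite{Dunkl} perturb the partial derivatives on $\R^n$
by difference terms, attached to a root system and to a multiplicity function $k$.
They come with an exponential kernel and a heat kernel (see \cite{Roesler3}).
These objects exist for almost all complex $k$,
but the real variable analysis built on them has mostly been confined to the case $k\ge0$,
where the heat kernel is positive.

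Anker, Ben Salem, Dziuba\'nski and Hamda \cite{ABDH} proved,
for the group $\Z_2^n$ and for $k\ge0$,
that the Hardy space $H^1$ defined by the heat maximal operator
is the atomic space of Coifman-Weiss \cite{CoifmanWeiss}.
The atomic characterization has since been extended
to all root systems \cite{DH1} and to all $0<p\le1$ \cite{DHL2},
always for $k\ge0$ and for the Dunkl measure.
Here we remove these two restrictions and we find its exact range of validity.
Neither positivity nor self-adjointness is available in this generality.
They are replaced by the holomorphy of the heat kernel
and by the first order system which it satisfies.

We now fix the notation. Let $R\subset\R^n$ be a reduced root system, normalized by $|\alpha|^2=2$,
which need not be crystallographic or span $\R^n$.
Let $R^+$ be a positive subsystem, $W$ the group generated by the reflections
$\sigma_\alpha x=x-\la\alpha,x\ra\alpha$, and $k:R\to\C$ a $W$-invariant function.
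Roots with $k_\alpha=0$ play no role and are discarded, so that $k_\alpha\ne0$ for all $\alpha\in R$.
The Dunkl operators and the Dunkl laplacian $L=\sum_jD_{e_j}^2$ are
\begin{align*}
D_\xi f(x)&=\partial_\xi f(x)+\sum_{\alpha\in R^+}k_\alpha\la\alpha,\xi\ra\,
\frac{f(x)-f(\sigma_\alpha x)}{\la\alpha,x\ra}\,,\\
Lf(x)&=\Delta f(x)+\sum_{\alpha\in R^+}2k_\alpha
\Bigl\{\frac{\partial_\alpha f(x)}{\la\alpha,x\ra}
-\frac{f(x)-f(\sigma_\alpha x)}{\la\alpha,x\ra^2}\Bigr\}.
\end{align*}
The multiplicity is called \emph{regular} if the constants are the only polynomials
annihilated by all the $D_\xi$.
This is the exact condition for the existence of Dunkl's intertwining operator \cite{DJO}.
In dimension $1$ it excludes only $k=-\frac12,-\frac32,\dots$
For regular $k$, there is an entire function $E$ on $\C^n\times\C^n$, the Dunkl kernel,
such that the entire solutions of the system $D_\xi f=\la\xi,y\ra f$ $(\xi\in\R^n)$
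are the multiples of $E(\cdot,y)$, and
\begin{equation*}
E(0,y)=1,\quad E(x,y)=E(y,x)=E(\sigma x,\sigma y),\quad E(\lambda x,y)=E(x,\lambda y)
\end{equation*}
for $\sigma\in W$ and $\lambda\in\C$ (see \cite{Opdam,DJO,deJeu}).
Here $\la\cdot,\cdot\ra$ is extended bilinearly. Set
\begin{equation*}
w(x)=\prod_{\alpha\in R^+}|\la\alpha,x\ra|^{2k_\alpha},\qquad
d\mu(x)=|w(x)|\,dx,\qquad\gamma=\gamma(R)=\sum_{\alpha\in R^+}k_\alpha\,.
\end{equation*}
The heat kernel is given by R\"osler's formula \cite{Roesler2}
\begin{equation}\label{HeatKernel}
h_t(x,y)=c_k^{-1}\,(2t)^{-\frac n2-\gamma}\,e^{-\frac{|x|^2+|y|^2}{4t}}\,E\bigl(\tfrac x{2t},y\bigr).
\end{equation}
The nonzero constant $c_k=\int e^{-|x|^2/2}w(x)\,dx$ is defined by analytic continuation
if necessary (see Appendix C). Its value does not affect the theorems below.

For a tempered distribution $F$, let
\begin{equation*}
e^{tL}F(x)=\la F,h_t(x,\cdot)\ra\qquad\text{and}\qquad h_*F(x)=\sup\nolimits_{t>0}|e^{tL}F(x)|\,.
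\end{equation*}
A function $f\in L^1(\mu)$ is identified with the distribution $f(x)\,w(x)\,dx$.
For $0<p\le1$, the Hardy space $H^p$ is the set of all $F\in\Sch'(\R^n)$ such that
$\|F\|_{H^p}=\|h_*F\|_{L^p(\mu)}$ is finite.

For the atomic definition, let $s\in\N=\{0,1,\dots\}$
and let $\mathcal P_s$ be the space of polynomials of degree at most $s$.
An atom is a measurable function $a$ such that
\begin{itemize}
\item $a$ vanishes outside a Euclidean ball $B$,
\item $\|a\|_{L^\infty}\le\mu(B)^{-1/p}$,
\item $\int a(x)\,P(x)\,w(x)\,dx=0$ for every $P\in\mathcal P_s$.
\end{itemize}
The space $H^{p,s}_{\rm atom}$ consists of the sums $F=\sum_\ell\lambda_\ell a_\ell$ which converge in $\Sch'$,
with atoms $a_\ell$ and $\sum_\ell|\lambda_\ell|^p<\infty$.
Its quasi-norm is the infimum of $(\sum_\ell|\lambda_\ell|^p)^{1/p}$.

A parabolic subsystem is the intersection $R'$ of $R$ with a linear subspace.
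The role of the homogeneous dimension is played by
\begin{equation*}
\mathbf N=n+2\max\nolimits_{R'}\Re\gamma(R'),
\end{equation*}
where $R'$ runs over all parabolic subsystems, the empty one included.

\begin{theorem}\label{Theorem1}
Let $k$ be a regular complex multiplicity, $0<p\le1$ and $s\in\N$.
Then $H^p=H^{p,s}_{\rm atom}$, with equivalent quasi-norms, if and only if
\begin{equation*}
w\text{ is locally integrable}\qquad\text{and}\qquad s+1>\mathbf N\bigl(\tfrac1p-1\bigr).
\end{equation*}
\end{theorem}

Local integrability of $w$ means that
\begin{equation}\label{Integrability}
\operatorname{rank}R'+2\Re\gamma(R')>0\quad\text{for every parabolic subsystem }R'\ne\emptyset,
\end{equation}
and it implies that $k$ is regular (see Appendices A and C).
In the product case, \eqref{Integrability} reads $\Re k_j>-\frac12$,
and $\mathbf N=n+2\sum_j\max\{\Re k_j,0\}$.
For $p=1$ atomic series converge in $L^1(\mu)$,
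so that Theorem \ref{Theorem1} contains the theorem of \cite{ABDH}.

Outside the range \eqref{Integrability}, the obstruction comes from the measure $\mu$ alone.
To see this, let $\nu$ be any Borel measure on $\R^n$ which is finite and positive on balls,
and define $H^p(\nu)$ by the quasi-norm $\|h_*F\|_{L^p(\nu)}$.
For a ball $B=B(x,r)$, set
\begin{equation*}
V(B)=V(x,r)=r^n\prod_{\alpha\in R^+}\bigl(|\la\alpha,x\ra|+r\bigr)^{2\Re k_\alpha}.
\end{equation*}
We define $\nu$-atoms and $H^{p,s}_{\rm atom}(\nu)$ as above, with the size condition
\begin{equation}\label{Size}
\frac1{V(B')}\int_{B'}|a|\,d\mu\le\nu(B)^{-1/p}
\quad\text{for all balls $B'$ of radius at most that of $B$.}
\end{equation}
If $w$ is locally integrable, then $V(B')\asymp\mu(B')$ and \eqref{Size} is, up to a constant,
the usual condition $\|a\|_{L^\infty}\le\nu(B)^{-1/p}$.

\begin{theorem}\label{Theorem2}
Let $k$ be a regular complex multiplicity, $0<p\le1$ and $s\in\N$.
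The following assertions are equivalent.
\begin{itemize}
\item[(a)] $H^p(\nu)=H^{p,s}_{\rm atom}(\nu)$, with equivalent quasi-norms.
\item[(b)] $\|h_*a\|_{L^p(\nu)}\lesssim1$ for all $\nu$-atoms $a$.
\item[(c)] For all balls $B=B(x,r)$ and all $\alpha\in R$,
\begin{gather}
\nu(\sigma_\alpha B)\lesssim\Bigl(1+\frac{|\la\alpha,x\ra|}r\Bigr)^{2p}\nu(B),\label{Reflection}\\
\sum_{j=1}^\infty\Bigl(2^{-j(s+1)}\frac{V(B)}{V(2^jB)}\Bigr)^p\,\nu(2^jB)\lesssim\nu(B).\label{Moment}
\end{gather}
\end{itemize}
\end{theorem}

The term $j=1$ in \eqref{Moment} says that $\nu$ is doubling.
Conversely, a doubling measure satisfies \eqref{Moment} for all large $s$.
Thus, for the Lebesgue measure or any other $W$-invariant doubling measure,
there is an atomic characterization for \emph{every} regular multiplicity.
The exponent $2p$ in \eqref{Reflection} comes from
the slow decay of the heat kernel at reflected points, which was observed in \cite{ABDH}.

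The closest earlier results are the following.
For $k\ge0$ and general root systems,
$H^1$ was studied by Anker-Dziuba\'nski-Hejna \cite{ADH}
and identified with the Coifman-Weiss space by Dziuba\'nski-Hejna \cite{DH1}.
Dziuba\'nski and Hejna-\L y\.zwa \cite{DHL1,DHL2} define $H^p$ by a square function
and obtain its atomic decomposition with $s\ge\lfloor\mathbf N(\frac1p-1)\rfloor$.
These works rest on heat kernel bounds derived from positivity, which were refined in \cite{DH2}.
Negative multiplicities were admitted by Castro-Szarek \cite{CastroSzarek}
in weighted $L^p$ estimates for $\Z_2^n$.
Langen \cite{Langen} estimates the Dunkl kernel for $\Re k\ge0$ and a fixed spectral parameter.
Our real variable arguments adapt those of Fefferman-Stein \cite{FeffermanStein},
Latter \cite{Latter} and Str\"omberg-Torchinsky \cite{StrombergTorchinsky} (see also \cite{Stein}).
We do not pursue the multiplier theorem of \cite{ABDH}; see \cite{CLWW,DHL1} for recent work on it.

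Section \ref{SectionHeat} contains the heat kernel estimates.
They are used in Section \ref{SectionMaximal} to compare $h_*$ with a grand maximal operator.
Theorem \ref{Theorem2} is proved in Section \ref{SectionTheorem2}
and Theorem \ref{Theorem1} is deduced from it in Section \ref{SectionTheorem1}.
Three appendices deal with the measure of balls, with a distance adapted to the heat kernel,
and with regular multiplicities.
Unless otherwise stated, $k$ is regular and implicit constants may depend on $R,k,p,s,\nu$
and on orders of differentiation. Balls are open.

\section{Heat kernel estimates}\label{SectionHeat}

Let $d(x,y)=\min_{\sigma\in W}|\sigma x-y|$.
We need a second distance, which depends on a scale $r>0$.
Consider finite chains leading from $x$ to $y$, in which each step $z\to z'$ is
\begin{itemize}
\item either an arbitrary \emph{move}, of cost $|z-z'|/r$,
\item or a \emph{reflection} $z'=\sigma_\alpha z$, of cost $2\log(1+|z-z'|/r)$.
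\end{itemize}
Let $\delta_r(x,y)$ be the infimum of the total costs (see Appendix B).

\begin{theorem}\label{HeatEstimates}
Let $k$ be a regular complex multiplicity.
\begin{itemize}
\item[(a)] Near-diagonal estimate\,{\rm:} if $d(x,y)\le\sqrt t$, then
\begin{equation*}
\max\nolimits_{\sigma\in W}|h_t(\sigma x,y)|\asymp V(x,\sqrt t\,)^{-1}.
\end{equation*}
\item[(b)] Global estimate\,{\rm:} there is $c>0$ such that, for all multi-indices $\beta,\beta'$,
\begin{equation*}
|\partial_x^\beta\partial_y^{\beta'}h_t(x,y)|\lesssim
t^{-\frac{|\beta|+|\beta'|}2}\,V(x,\sqrt t\,)^{-1}\,e^{-c\frac{d(x,y)^2}t}\,e^{-\delta_{\sqrt t}(x,y)}
\qquad\forall\;t>0,\ \forall\;x,y\in\R^n.
\end{equation*}
\end{itemize}
\end{theorem}

By rescaling it is enough to study the entire function
\begin{equation*}
H(x,y)=e^{-\frac{\la x,x\ra+\la y,y\ra}4}\,E\bigl(\tfrac x2,y\bigr),
\end{equation*}
which is a constant multiple of $h_1(x,y)$. As the Gaussian factor is $W$-invariant,
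\begin{equation}\label{System}
D_{\xi,x}H(x,y)=\tfrac12\la\xi,y-x\ra\,H(x,y).
\end{equation}
As in \cite{deJeu,RoeslerDeJeu}, we restrict the Dunkl system to lines. Along rays it gives
\begin{equation}\label{Radial}
\frac d{d\tau}E(\tau x,y)=\la x,y\ra E(\tau x,y)
-\frac1\tau\sum_{\alpha\in R^+}k_\alpha\bigl\{E(\tau x,y)-E(\tau\sigma_\alpha x,y)\bigr\}.
\end{equation}
Thus the vector $(E(\tau\sigma x,y))_{\sigma\in W}$ solves a linear differential equation on $(0,\infty)$.
It tends to $(1,\dots,1)$ as $\tau\to0$, hence it never vanishes.
Moreover, Gronwall's lemma on $[1,\infty)$, applied to unit vectors,
yields $|E(x,y)|\le Ce^{C|x||y|}$ on $\C^n\times\C^n$.
In particular $h_t(x,\cdot)\in\Sch$, with smooth dependence on $(t,x)$, and
\begin{equation*}
\Phi(x,y)=\Bigl(\sum\nolimits_{\sigma\in W}|H(\sigma x,y)|^2\Bigr)^{1/2},\qquad
M(y)=\max\nolimits_{x\in\R^n}|H(x,y)|
\end{equation*}
are finite and positive. The function $\Phi$ is symmetric and $W$-invariant in each variable.
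The heat equation $\partial_th_t=L_xh_t=L_yh_t$ follows from \eqref{System} and \eqref{Radial}:
as in \cite{DH1}, each of these functions is equal to
\begin{equation*}
\Bigl(\frac{|x-y|^2}{4t^2}-\frac n{2t}\Bigr)h_t(x,y)-\frac1t\sum_{\alpha\in R^+}k_\alpha\,h_t(\sigma_\alpha x,y).
\end{equation*}

We first control $H$ at complex points by its values at real points.

\begin{lemma}\label{Complex}
For every $A\ge1$ there is $C>0$ such that
\begin{equation*}
\Phi(z,y)\le C\sup\{\Phi(x,y)\mid x\in\R^n,\ |x-\Re z|\le r\}
\end{equation*}
whenever $0<r\le A$ and $z,y\in\C^n$ satisfy $|\Im z|\le r$ and $|\Im y|\le A$.
\end{lemma}

\begin{proof}
Let $x\in\R^n$ lie on no wall and let $\xi\in\R^n$, $|\xi|\le2r$.
The functions $v_\sigma(\tau)=E(x+i\tau\xi,\frac12\sigma y)$ satisfy
\begin{equation*}
v_\sigma'=\tfrac i2\la\xi,\sigma y\ra v_\sigma
-\sum_{\alpha\in R^+}\frac{ik_\alpha\la\alpha,\xi\ra}{\la\alpha,x+i\tau\xi\ra}\,(v_\sigma-v_{\sigma_\alpha\sigma}).
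\end{equation*}
The first coefficient has real part at most $A^2$.
Since $\int_0^1\frac{|b|\,d\tau}{|a+i\tau b|}\le\log\bigl(1+2\frac{|b|}{|a|}\bigr)$ for real $a,b$,
integration of $\frac d{d\tau}\log|v|$ over $[0,1]$ gives
\begin{equation*}
\log\Phi(x+i\xi,y)\le2A^2+\log\Phi(x,y)
+\sum_{\alpha\in R^+}2|k_\alpha|\log\Bigl(1+\frac{6r}{|\la\alpha,x\ra|}\Bigr).
\end{equation*}
Average this inequality over the ball of center $z$ and radius $r$ in $\C^n$.
The mean of the last sum is bounded independently of $z$ and $r$, as the logarithm is locally integrable.
The lemma follows, because each function $\log|H(\cdot,\sigma y)|$ is subharmonic.
\end{proof}

\begin{lemma}\label{Harnack}
Let $x,y\in\R^n$.
\begin{itemize}
\item[(a)] $(1+|x-y|)\,|H(x,y)|\lesssim M(y)$.
\item[(b)] $\Phi(x,y)\lesssim M(y)\,e^{-c\,d(x,y)^2}$ for some $c>0$.
\item[(c)] For every $A>0$, we have $M(x)\asymp\Phi(x,y)\asymp M(y)$ if $|x-y|\le A$.
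\end{itemize}
\end{lemma}

\begin{proof}
Let $0<r\le1$. We estimate the left hand side of \eqref{System}.
Gradients are bounded by Lemma \ref{Complex} and Cauchy's inequalities.
The difference quotients are bounded by the mean value theorem if $|x-\sigma_\alpha x|\le\frac r2$,
and trivially otherwise. We obtain
\begin{equation*}
|x-y|\,|H(x,y)|\lesssim r^{-1}\sup\nolimits_{|x'-x|\le r}\Phi(x',y).
\end{equation*}
For $r=1$ this gives (a). Applying it to all points $\sigma x$, we get $C_0\ge1$ such that
\begin{equation*}
d(x,y)\,\Phi(x,y)\le C_0\,r^{-1}\sup\nolimits_{|x'-x|\le r}\Phi(x',y).
\end{equation*}
Let $\psi(\lambda)=\sup\{\Phi(x,y)\mid d(x,y)^2\ge\lambda\}$, with $y$ fixed.
The choice $r=eC_0/d(x,y)$ shows that $\psi(\lambda)\le e^{-1}\psi(\lambda-2eC_0)$ for $\lambda\ge(eC_0)^2$.
This proves (b).

By symmetry, (c) reduces to $\Phi(x,y)\gtrsim M(y)$.
Suppose that $|x_j-y_j|\le A$ and $\Phi(x_j,y_j)/M(y_j)\to0$.
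Pass to a subsequence and split $y_j=b_j+y_j'$ as in \eqref{Splitting}.
This produces a parabolic subsystem $R'$, whose objects will be denoted with primes.
We may assume that $x_j-b_j\to x'$. By Lemma \ref{Complex}, the functions
\begin{equation*}
f_j(z)=H(b_j+z,y_j)/M(y_j)
\end{equation*}
form a normal family on $\C^n$, so we may also assume that $f_j\to f$.
By (a), $|f_j|$ takes the value $1$ on a fixed compact set, hence $f\ne0$.
In \eqref{System}, the terms with $\alpha\notin R'$ disappear in the limit,
because their numerators are bounded on $\R^n$ and their denominators tend to infinity.
Thus $D'_\xi f=\frac12\la\xi,y'-z\ra f$.
As $k$ is regular for $R'$ (Lemma \ref{Heredity}), $f$ is a nonzero multiple of $H'(\cdot,y')$.
But $f(\sigma x')=\lim H(\sigma x_j,y_j)/M(y_j)=0$ for every $\sigma\in W'$,
which contradicts $\Phi'(x',y')>0$.
\end{proof}

The size of $M$ is found by induction over the faces of a chamber (compare \cite{Langen}).

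\begin{proposition}\label{Diagonal}
$M(y)\asymp V(y,1)^{-1}$ for all $y\in\R^n$.
\end{proposition}

\begin{proof}
The function $q(y)=M(y)V(y,1)$ is $W$-invariant, and $q(x)\asymp q(y)$ if $|x-y|$ is bounded.
Let $y$ belong to the closed positive chamber and let $I$ be the set of simple roots not vanishing at $y$.
We show that $q(y)\asymp1$ by induction on $|I|$. By \eqref{Radial},
\begin{equation}\label{DiagonalODE}
\tau\frac d{d\tau}H(\tau b,\tau b)
=-2\sum_{\alpha\in R^+,\,\la\alpha,b\ra\ne0}k_\alpha
\bigl\{H(\tau b,\tau b)-H(\tau\sigma_\alpha b,\tau b)\bigr\}.
\end{equation}
If $I=\emptyset$, this gives $H(y,y)=1$, and $q(y)\asymp1$ by Lemma \ref{Harnack}.(c).

Otherwise write $y=\tau_1b$ with $\min_{\alpha\in I}\la\alpha,b\ra=1$.
Then $b$ is at distance $\gtrsim1$ from every wall not containing it.
If $\sigma b\ne b$, some wall strictly separates these two points,
hence $|\sigma b-b|\gtrsim1$ and $|H(\tau\sigma b,\tau b)|\lesssim\tau^{-1}M(\tau b)$ by Lemma \ref{Harnack}.(a).
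By Lemma \ref{Harnack}.(c), there is therefore $\tau_0\ge1$, independent of $b$, such that
$|H(\tau b,\tau b)|\asymp M(\tau b)$ for $\tau\ge\tau_0$. In this range \eqref{DiagonalODE} becomes
\begin{equation*}
\frac d{d\tau}\log|H(\tau b,\tau b)|=-\frac\theta\tau+O(\tau^{-2}),\qquad
\theta=\sum_{\alpha\in R^+,\,\la\alpha,b\ra\ne0}2\Re k_\alpha\,.
\end{equation*}
As $V(\tau b,1)\asymp(\tau/\tau_0)^\theta\,V(\tau_0b,1)$, we get $q(\tau b)\asymp q(\tau_0b)$ for $\tau\ge\tau_0$.
So we may assume that $\tau_1\le\tau_0$.
Then $y$ is at bounded distance from a point of the closed chamber where one more simple root vanishes,
and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HeatEstimates}]
Part (a) follows from Lemma \ref{Harnack}.(c) and Proposition \ref{Diagonal}.
For $x,y\in\R^n$ and $A\ge1$, let $H_A(x,y)$ be the supremum of $|H(z,z')|$
over all $z,z'\in\C^n$ with $|z-x|\le A$ and $|z'-y|\le A$.
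Using Lemma \ref{Complex} in each variable, and decreasing $c$, we have so far
\begin{equation}\label{Gaussian}
H_A(x,y)\le C_A\,V(x,1)^{-1}e^{-c\,d(x,y)^2}.
\end{equation}
By Cauchy's inequalities, it remains to insert the factor $e^{-\delta_1(x,y)}$ in \eqref{Gaussian}.
As in \cite{DH1,DH2}, we iterate along chains of reflections, but we start from a different identity.
Subtracting \eqref{System} in the second variable from \eqref{System} in the first one, we get
\begin{equation}\label{Symmetrized}
\la\xi,z'-z\ra H=(\partial_{\xi,z}-\partial_{\xi,z'})H
+\sum_{\alpha\in R^+}k_\alpha\la\alpha,\xi\ra\la\alpha,z'-z\ra\,G_\alpha\,,
\end{equation}
where
\begin{equation*}
G_\alpha(z,z')=\frac{H(z,z')-H(\sigma_\alpha z,z')}{\la\alpha,z\ra\la\alpha,z'\ra}
\end{equation*}
is entire, since $H(\sigma_\alpha z,z')=H(z,\sigma_\alpha z')$.
Set $\pi_\alpha=(1+|\la\alpha,x\ra|)(1+|\la\alpha,y\ra|)$.
If $|\la\alpha,z\ra|\le1$, apply the maximum principle on the disc $\{z+\zeta\alpha\mid|\zeta|\le1\}$,
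on whose boundary $|\la\alpha,\cdot\ra|\ge1$, and do the same for $z'$. This gives
\begin{equation*}
|G_\alpha(z,z')|\lesssim\pi_\alpha^{-1}\bigl\{H_{A+2}(x,y)+H_{A+2}(\sigma_\alpha x,y)\bigr\}
\end{equation*}
for $z,z'$ as above. Moreover $|\la\alpha,z'-z\ra|\lesssim\min\{\pi_\alpha,1+|x-y|\}$. Hence
\begin{equation}\label{Recursion}
H_A(x,y)\lesssim\frac{H_{A+2}(x,y)}{1+|x-y|}
+\sum_{\alpha\in R^+}\frac{H_{A+2}(\sigma_\alpha x,y)}{\max\{\pi_\alpha,1+|x-y|\}}\,.
\end{equation}
Indeed this is trivial if $|x-y|\le4A$, and otherwise it follows from \eqref{Symmetrized} with $\xi=\frac{y-x}{|y-x|}$.
Since $\delta_1(\sigma_\alpha x,y)=\delta_1(x,\sigma_\alpha y)$, the difference $\delta_1(x,y)-\delta_1(\sigma_\alpha x,y)$
is bounded above by both $2\log(1+|x-\sigma_\alpha x|)$ and $2\log(1+|y-\sigma_\alpha y|)$, hence by their mean. Thus
\begin{equation*}
\pi_\alpha^{-1}\lesssim e^{\delta_1(\sigma_\alpha x,y)-\delta_1(x,y)}.
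\end{equation*}
Now iterate \eqref{Recursion} $J=2|W|^2$ times.
We bound $H_1(x,y)$ by a fixed number of terms $\epsilon_0\cdots\epsilon_{J-1}H_{1+2J}(x_J,y)$,
where $x_0=x,x_1,\dots,x_J$ belong to the orbit of $x$ and
\begin{equation*}
\epsilon_j\lesssim\min\bigl\{e^{\delta_1(x_{j+1},y)-\delta_1(x_j,y)},\,(1+|x_j-y|)^{-1}\bigr\}.
\end{equation*}
Some point $x'$ occurs at least $2|W|$ times among $x_0,\dots,x_{J-1}$.
Use the first bound before its first occurrence and the second bound from then on.
By Lemma \ref{Distances}.(b),
\begin{equation*}
\epsilon_0\cdots\epsilon_{J-1}\lesssim e^{\delta_1(x',y)-\delta_1(x,y)}(1+|x'-y|)^{-2|W|}
\lesssim e^{d(x,y)-\delta_1(x,y)}.
\end{equation*}
We conclude by applying \eqref{Gaussian} to $H_{1+2J}(x_J,y)$ and by decreasing $c$ once more.
\end{proof}

\section{Maximal function estimates}\label{SectionMaximal}

An \emph{$m$-bump} on a ball $B$ of radius $r$ is a function $\phi\in C_c^\infty(B)$
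such that $|\partial^\beta\phi|\le r^{-|\beta|}$ for $|\beta|\le m$.
The grand maximal function
\begin{equation*}
\mathcal M_mF(x)=\sup\bigl\{V(B)^{-1}|\la F,\phi\ra|\bigm|x\in B,\ \phi\text{ an $m$-bump on }B\bigr\}
\end{equation*}
is lower semicontinuous. This section is devoted to the following comparison.

\begin{theorem}\label{Comparison}
Assume that $\nu$ is doubling and satisfies \eqref{Reflection}. For all large $m$,
\begin{equation*}
\|h_*F\|_{L^p(\nu)}\asymp\|\mathcal M_mF\|_{L^p(\nu)}\qquad\forall\;F\in\Sch'.
\end{equation*}
\end{theorem}

Let $N_\nu$ be such that $\nu(\lambda B)\lesssim\lambda^{N_\nu}\nu(B)$ for $\lambda\ge1$. Set
\begin{equation*}
\omega_r(x,y)=e^{-\delta_r(x,y)-2d(x,y)/r}.
\end{equation*}
This function increases with $r$ and satisfies $\omega_r(x,y)\,\omega_r(y,z)\le\omega_r(x,z)$.
We shall bound each of the two maximal functions by the image of the other under the operator
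\begin{equation*}
\mathcal Ag(x)=\sup_{y\in\R^n,\,r>0}\omega_r(x,y)\,[g]_{B(y,r)}\,,\quad\text{where}\quad
[g]_B=\Bigl(\frac1{\nu(B)}\int_B|g|^{p/2}d\nu\Bigr)^{2/p}.
\end{equation*}

\begin{lemma}\label{Carleson}
If $\nu$ is doubling and satisfies \eqref{Reflection}, then $\mathcal A$ is bounded on $L^p(\nu)$.
\end{lemma}

\begin{proof}
By the Hardy-Littlewood theorem, $g^*(x)=\sup_{B\ni x}[g]_B$ satisfies
$\|g^*\|_{L^p(\nu)}\lesssim\|g\|_{L^p(\nu)}$.
If $d(x,y)=|\sigma x-y|=\lambda r$ and $t=(1+\lambda)r$, then
$[g]_{B(y,r)}\lesssim(1+\lambda)^{2N_\nu/p}[g]_{B(\sigma x,t)}$ and $\delta_r(x,y)\ge\delta_t(x,\sigma x)-\lambda$.
Hence
\begin{equation*}
\mathcal Ag(x)\lesssim\max\nolimits_{\sigma\in W}\sup\nolimits_{t>0}e^{-\delta_t(x,\sigma x)}[g]_{B(\sigma x,t)}\,.
\end{equation*}
For $2t\ge|x-\sigma x|$ the last expression is $\lesssim g^*(x)$.
For smaller $t$ it is bounded by a multiple of its value at any point of $[t,2t]$. Thus
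\begin{equation*}
\mathcal Ag(x)^p\lesssim g^*(x)^p+\sum_{\sigma\in W}\int_0^{|x-\sigma x|}
e^{-p\,\delta_r(x,\sigma x)}\,[g]_{B(\sigma x,r)}^p\,\frac{dr}r\,.
\end{equation*}
Fix $\sigma$. The $\nu$-integral of the corresponding term is $\int[g]_{B(z,r)}^p\,d\kappa(z,r)$,
where $\kappa$ is the image of $\mathbf 1_{r<|x-\sigma x|}\,e^{-p\delta_r(x,\sigma x)}d\nu(x)\frac{dr}r$
under $(x,r)\mapsto(\sigma x,r)$.
If $B$ has radius $t$ and $\sigma x\in B$, parts (c) and (d) of Lemma \ref{Distances} give
\begin{equation*}
\int_0^{\min\{t,|x-\sigma x|\}}e^{-p\,\delta_r(x,\sigma x)}\,\frac{dr}r
\lesssim e^{-p\,\delta_t(x,\sigma x)}\lesssim\frac{\nu(B)}{\nu(\sigma^{-1}B)}\,.
\end{equation*}
Integrating over $x\in\sigma^{-1}B$, we obtain the Carleson condition $\kappa(B\times(0,t])\lesssim\nu(B)$.
If $[g]_{B(z,r)}>\lambda$, then $B(z,r)$ lies in the open set $\{g^*>\lambda\}$.
A Whitney decomposition of this set now yields
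$\kappa\{[g]_{B(z,r)}>\lambda\}\lesssim\nu\{g^*>\lambda\}$, and we integrate in $\lambda$.
\end{proof}

By a partition of unity at scale $r$, we mean the dilate $1=\sum_i\chi_i$ of a fixed smooth partition of unity
by lattice translates, with $\chi_i$ supported in $B_i=B(y_i,r)$. By \eqref{Moderate},
\begin{equation}\label{Sum}
\sum\nolimits_iV(B_i)\,e^{-d(x,y_i)/r}\lesssim V(x,r).
\end{equation}
Proposition \ref{Weight} extends $w$ across the walls to a distribution $\w$ of finite order $m_0$.
(If $w$ is locally integrable, then $\w=w$ and one can take $m_0=0$.)
Its part (d) and \eqref{Sum} give, for $\psi\in\Sch$,
\begin{equation}\label{Pairing}
|\la\w,\psi\ra|\lesssim V(x,r)\sup_{y\in\R^n,\,|\beta|\le m_0}e^{d(x,y)/r}\,r^{|\beta|}|\partial^\beta\psi(y)|\,.
\end{equation}
For $\phi\in\Sch$, we write $e^{tL}\phi(x)=\la\w,h_t(x,\cdot)\,\phi\ra$ and
\begin{equation*}
\|\phi\|_{m,x,r}=\sup_{y\in\R^n,\,|\beta|\le m}\frac{e^{d(x,y)/r}}{\omega_r(x,y)}\;r^{|\beta|}|\partial^\beta\phi(y)|\,.
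\end{equation*}
By Theorem \ref{HeatEstimates}, for all $m$ and $\beta$,
\begin{equation}\label{KernelNorm}
\|r^{|\beta|}\partial_x^\beta h_{r^2}(x,\cdot)\|_{m,x,r}\lesssim V(x,r)^{-1}.
\end{equation}

\begin{lemma}\label{TestFunctions}
Let $\phi\in\Sch$.
\begin{itemize}
\item[(a)] $\|r^2L\phi\|_{m,x,r}\lesssim\|\phi\|_{m+2,x,r}$.
\item[(b)] The map $t\mapsto e^{tL}\phi$ extends to a smooth map from $[0,\infty)$ to $\Sch$,
with value $\phi$ at $t=0$ and with derivatives $e^{tL}L^\ell\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Rescale to $r=1$ and consider the term of $L\phi(y)$ associated with $\alpha$.
Where $|\la\alpha,y\ra|\le1$, write it as
$2k_\alpha\int_0^1(1-\tau)\,\partial_\alpha^2\phi(y-\tau\la\alpha,y\ra\alpha)\,d\tau$;
the weight in the norm varies by a bounded factor on this segment.
Where $|\la\alpha,y\ra|\ge1$, use $\la\alpha,y\ra^{-2}e^{-\delta_1(x,\sigma_\alpha y)}\lesssim e^{-\delta_1(x,y)}$.

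(b) For $t>0$, the derivatives are given by the heat equation and Proposition \ref{Weight}.(b).
Let $t\le1$. As $1+|x|\le(1+|y|)(1+d(x,y))$, Theorem \ref{HeatEstimates} and \eqref{Pairing} show that
a Schwartz seminorm of $e^{tL}\phi$ involving $j$ derivatives is $O(t^{-j/2})$.
This applies to each $L^\ell\phi$, that is, to each time derivative, with the same exponent.
Repeated integration from $t=1$ shows that all time derivatives are bounded in $\Sch$,
hence converge as $t\to0$. Finally,
\begin{equation*}
e^{tL}\phi(x)-\phi(x)=\bigl\la\w,h_t(x,\cdot)\{\phi-\phi(x)\}\bigr\ra=O(\sqrt t\,)
\end{equation*}
by \eqref{Pairing}, because $|x-y|\,e^{-\delta_{\sqrt t}(x,y)}\lesssim\sqrt t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Comparison}]
Take a partition of unity at scale $r$. By \eqref{KernelNorm},
\begin{equation*}
|\la F,\chi_ih_{r^2}(x,\cdot)\ra|\lesssim
\frac{V(B_i)}{V(x,r)}\,e^{-d(x,y_i)/r}\,\omega_r(x,y_i)\inf_{B_i}\mathcal M_mF.
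\end{equation*}
Hence $h_*F\lesssim\mathcal A(\mathcal M_mF)$ by \eqref{Sum}.
In view of Lemma \ref{Carleson}, it remains to prove that $\mathcal M_mF\lesssim\mathcal A(h_*F)$
when $h_*F\in L^p(\nu)$. Set $u_t=e^{tL}F$ and, for $K\ge K_0=2N_\nu/p$,
\begin{equation*}
U(y,\rho)=\max_{|\beta|\le m_0}\rho^{|\beta|}|\partial^\beta u_{\rho^2}(y)|,\qquad
S_K(x,r)=\sup_{y\in\R^n,\,0<\rho\le r}\Bigl(\frac\rho r\Bigr)^K\omega_r(x,y)\,U(y,\rho).
\end{equation*}
In the first two steps, constants depend on $K$ but not on $F$.
\smallskip

\noindent$\bullet$ \textbf{Step 1.} If $J$ is an integer with $2J>K+m_0$, then
\begin{equation}\label{Step1}
|\la F,\phi\ra|\lesssim V(x,r)\,\|\phi\|_{2J+m_0,x,r}\,S_K(x,r)\qquad\forall\;\phi\in\Sch.
\end{equation}
Indeed, by Lemma \ref{TestFunctions}.(b) and Taylor's formula,
\begin{equation*}
\phi=\sum_{\ell<J}\frac{(-r^2)^\ell}{\ell!}\,e^{r^2L}L^\ell\phi
+\frac{(-1)^J}{(J-1)!}\int_0^{r^2}t^{J-1}e^{tL}L^J\phi\,dt
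\end{equation*}
in $\Sch$. As $h_t(x,y)L^\ell\phi(y)$ is a Schwartz function of $(x,y)$,
we have $\la F,e^{tL}L^\ell\phi\ra=\la\w,u_tL^\ell\phi\ra$.
For $t\le r^2$ and $\ell\le J$, \eqref{Pairing} and Lemma \ref{TestFunctions}.(a) bound this by a multiple of
\begin{equation*}
r^{-2\ell}\,(r/\sqrt t\,)^{K+m_0}\,V(x,r)\,\|\phi\|_{2J+m_0,x,r}\,S_K(x,r),
\end{equation*}
and \eqref{Step1} follows.
\smallskip

\noindent$\bullet$ \textbf{Step 2.} If $S_K(x,r)$ is finite, then
\begin{equation}\label{Step2}
S_K(x,r)\lesssim\sup\nolimits_y\omega_r(x,y)\,[h_*F]_{B(y,r)}\,.
\end{equation}
We may assume that $S_K(x,r)>0$. Choose $(y,\rho)$ at which half of this supremum is exceeded.
By \eqref{Step1} and \eqref{KernelNorm}, for $y'\in B(y,\rho)$ and $|\beta|\le m_0+1$,
\begin{equation*}
\rho^{|\beta|}|\partial^\beta u_{\rho^2}(y')|\lesssim S_K(y',\rho)
\le\Bigl(\frac r\rho\Bigr)^K\frac{S_K(x,r)}{\omega_r(x,y')}\lesssim U(y,\rho).
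\end{equation*}
So $f(z)=u_{\rho^2}(y+\rho z)/U(y,\rho)$ is bounded in $C^{m_0+1}$ on the unit ball,
and one of its derivatives of order at most $m_0$ has modulus $1$ at the origin.
By Ascoli's theorem $\sup|f|\gtrsim1$, and therefore $|f|\gtrsim1$ on a smaller ball of fixed radius.
In other words, $h_*F\gtrsim U(y,\rho)$ on a ball of radius $\asymp\rho$ inside $B(y,\rho)$.
Hence $U(y,\rho)\lesssim(r/\rho)^{K_0}[h_*F]_{B(y,r)}$, which gives \eqref{Step2}.
\smallskip

\noindent$\bullet$ \textbf{Step 3.} $S_{K_0}(x,r)$ is always finite.
As $F$ is tempered, there is $K\ge K_0$, depending on $F$, such that
$U(y,\rho)\le C_{F,r}\,\rho^{-K}(1+|y|)^K$ for $\rho\le r$. Then $S_K$ is finite everywhere.
By \eqref{Step2}, H\"older's inequality and Lemma \ref{Distances}.(d),
\begin{equation*}
U(x,r)\le S_K(x,r)\le C_F\sup\nolimits_y\omega_r(x,y)\,\nu(B(y,r))^{-1/p}\le C_F'\,\nu(B(x,r))^{-1/p}
\end{equation*}
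for all $x$ and $r$. Hence $(\rho/r)^{K_0}U(y,\rho)\le C_F''\,\nu(B(y,r))^{-1/p}$ for $\rho\le r$,
and another use of Lemma \ref{Distances}.(d) proves the claim.
\smallskip

We can now apply \eqref{Step1} and \eqref{Step2} with $K=K_0$.
If $m\ge2J+m_0$, every $m$-bump on a ball of radius $r$ containing $x$ satisfies $\|\phi\|_{2J+m_0,x,r}\lesssim1$.
Thus $\mathcal M_mF\lesssim\mathcal A(h_*F)$.
\end{proof}

\section{Proof of Theorem \ref{Theorem2}}\label{SectionTheorem2}

Clearly (a) implies (b). The implication (c)$\Rightarrow$(a) follows from Theorem \ref{Comparison}
and the next two propositions, in which $m\ge s+1$ is fixed.
We denote by $d_Z$ the distance to the union $Z$ of the walls,
and we call a ball \emph{inner} if its double does not meet $Z$.
By \eqref{AwayFromWalls}, if $a$ lives on the part of a ball $B(x,r)$ where $d_Z\gtrsim r$,
then \eqref{Size} follows, up to a constant, from $\|a\|_{L^\infty}\le\nu(B(x,r))^{-1/p}$.

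\begin{proposition}\label{Synthesis}
Assume \eqref{Moment}. If the $a_\ell$ are $\nu$-atoms and $\sum|\lambda_\ell|^p<\infty$, then
$F=\sum\lambda_\ell a_\ell$ converges absolutely in $\Sch'$ and
$\|\mathcal M_mF\|_{L^p(\nu)}^p\lesssim\sum|\lambda_\ell|^p$.
\end{proposition}

\begin{proof}
Let $a$ be a $\nu$-atom on a ball $B$ of radius $r$, and let $\phi$ be an $m$-bump
on a ball $B'$ of radius $r'$ which meets $B$.
If $r'\le r$, then $B'\subset4B$ and $|\la a,\phi\ra|\le V(B')\,\nu(B)^{-1/p}$.
If $2^{j-3}r<r'\le2^{j-2}r$ with $j\ge3$, then $B'\subset2^jB$ and $V(B')\asymp V(2^jB)$.
Subtracting a Taylor polynomial from $\phi$, we get $|\la a,\phi\ra|\lesssim2^{-j(s+1)}V(B)\,\nu(B)^{-1/p}$. Thus
\begin{equation*}
(\mathcal M_ma)^p\lesssim\frac1{\nu(B)}\sum_{j\ge2}\Bigl(2^{-j(s+1)}\frac{V(B)}{V(2^jB)}\Bigr)^p\mathbf 1_{2^jB}\,,
\end{equation*}
and $\|\mathcal M_ma\|_{L^p(\nu)}\lesssim1$ by \eqref{Moment}.
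As $V(y,1)$ and $\nu(B(y,1))^{-1}$ grow polynomially, a partition of unity at scale $1$ shows that
$|\la G,\phi\ra|$ is bounded by $\|\mathcal M_mG\|_{L^p(\nu)}$ times a fixed Schwartz seminorm of $\phi$.
So the $\nu$-atoms are bounded in $\Sch'$, and the proposition follows because $p\le1$.
\end{proof}

The converse follows the Calder\'on-Zygmund scheme of \cite{Latter} and \cite[Chapter III]{Stein}.
As $w$ may fail to be integrable, we enlarge the level sets in such a way that the atoms avoid the walls.

\begin{proposition}\label{Decomposition}
Assume \eqref{Moment}. Every $F\in\Sch'$ with $\mathcal M_mF\in L^p(\nu)$ is a sum $\sum\lambda_\ell a_\ell$,
where the $a_\ell$ are $\nu$-atoms and $\sum|\lambda_\ell|^p\lesssim\|\mathcal M_mF\|_{L^p(\nu)}^p$.
\end{proposition}

\begin{proof}
We may assume that $F\ne0$, so that $\mathcal M_mF>0$ everywhere.
In this proof, functions act as distributions through the Lebesgue measure; we divide by $w$ at the end.
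\smallskip

\noindent$\bullet$ \textbf{Step 1: level sets.}
For an open set $\Omega\ne\R^n$, let
$T\Omega=\{x\mid d_Z(x)<\epsilon\dist(x,\Omega^c)\}\subset\Omega$.
By Lemma \ref{Porosity} and a Whitney decomposition,
we can fix $\epsilon>0$ such that $\nu(T\Omega)\le\frac14\nu(\Omega)$ for all $\Omega$.
Let $O_i=\{\mathcal M_mF>2^i\}$ for $i\in\Z$.
For $i\ge j$, define $\Omega_j^j=O_j$ and $\Omega_{i+1}^j=O_{i+1}\cup T\Omega_i^j$.
As $j\to-\infty$, the sets $\Omega_i^j$ increase to open sets $\Omega_i\supset O_i$,
with $T\Omega_i\subset\Omega_{i+1}\subset\Omega_i$ and $\nu(\Omega_i)\le\sum_{\ell\ge0}4^{-\ell}\nu(O_{i-\ell})$. Hence
\begin{equation}\label{LevelSets}
\sum\nolimits_{i\in\Z}2^{ip}\,\nu(\Omega_i)\lesssim\|\mathcal M_mF\|_{L^p(\nu)}^p\,.
\end{equation}
In particular $\Omega_i\ne\R^n$. Every compact set lies in some $\Omega_i$.
As $T\Omega\supset\Omega\cap Z$, it follows that every $\Omega_i$ contains $Z$.
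\smallskip

\noindent$\bullet$ \textbf{Step 2: Whitney cubes.}
Let $\mathcal W_i$ be a Whitney decomposition of $\Omega_i$ into cubes $Q$ of side $\ell_Q$.
The slightly enlarged cubes $Q^*$ have bounded overlap, $\dist(\cdot,\Omega_i^c)\asymp\ell_Q$ on $Q^*$,
and there are $\phi_Q\in C_c^\infty(Q^*)$ with $\sum_Q\phi_Q=\mathbf 1_{\Omega_i}$
and $|\partial^\beta\phi_Q|\lesssim\ell_Q^{-|\beta|}$.
Choose an inner ball $B_Q=B(x_Q,r_Q)\subset Q$ with $r_Q\asymp\ell_Q$ (see Appendix A).
As $\mathcal M_mF\le2^i$ outside $\Omega_i$, every smooth $\psi$ satisfies
\begin{equation}\label{Local}
|\la F,\phi_Q\psi\ra|\lesssim2^i\,V(B_Q)\,\|\psi\|_Q\,,\quad\text{where}\quad
\|\psi\|_Q=\max_{|\beta|\le m}\ell_Q^{|\beta|}\sup_{Q^*}|\partial^\beta\psi|\,.
\end{equation}
Fix functions $\theta_\beta\in C_c^\infty(B(0,1))$ dual to the monomials $x^\beta$, $|\beta|\le s$.
For a compactly supported distribution $G$, the function
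\begin{equation*}
\Pi_QG=\sum_{|\beta|\le s}\Bigl\la G,\Bigl(\frac{\cdot-x_Q}{r_Q}\Bigr)^\beta\Bigr\ra\;
r_Q^{-n}\,\theta_\beta\Bigl(\frac{\cdot-x_Q}{r_Q}\Bigr)
\end{equation*}
agrees with $G$ on $\mathcal P_s$. By \eqref{Local} and \eqref{AwayFromWalls},
\begin{equation}\label{Projection}
|\Pi_Q(\phi_Q\psi F)|\lesssim2^i\,\|\psi\|_Q\,|w|\,\mathbf 1_{B_Q}\,.
\end{equation}

\noindent$\bullet$ \textbf{Step 3: the part of $F$ outside $\Omega_i$.}
The closed sets $\Omega_i^c$ and $Z$ are disjoint.
Hence all but finitely many of the cubes $Q^*$ which meet a given bounded set lie in a compact set disjoint from $Z$,
and the corresponding sum $\sum V(B_Q)$ is finite. By \eqref{Local},
\begin{equation*}
F_i=F-\sum\nolimits_{Q\in\mathcal W_i}\phi_QF
\end{equation*}
converges absolutely in $\mathcal D'$. It vanishes on $\Omega_i$.
We claim that $F_i$ is a function, with $|F_i|\lesssim2^i|w|$.
Let $\psi$ be an $m$-bump on a ball $B$ of radius $r$, on which $d_Z\ge Cr$ with $C$ large.
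If $B\subset\Omega_i$, then $\la F_i,\psi\ra=0$.
Otherwise $|\la F,\psi\ra|\le2^iV(B)$, and the cubes $Q^*$ which meet $B$ have $\ell_Q\lesssim r$.
For these balls $V\asymp\mu$, so \eqref{Local} gives $|\la F_i,\psi\ra|\lesssim2^i\mu(B)$.
Cutting any $\psi\in C_c^\infty(\R^n\smallsetminus Z)$ by a partition of unity at scale $r$ and letting $r\to0$,
we get $|\la F_i,\psi\ra|\lesssim2^i\int|\psi|\,d\mu$. This proves the claim.
\smallskip

\noindent$\bullet$ \textbf{Step 4: approximation of $F$.}
The function $g_i=F_i+\sum_{Q\in\mathcal W_i}\Pi_Q(\phi_QF)$ vanishes near $Z$ and satisfies $|g_i|\lesssim2^i|w|$.
Let $\psi\in C_c^\infty(\R^n)$.
As $i\to-\infty$, the cubes meeting $\supp\psi$ become arbitrarily large.
If $R\ne\emptyset$, their inner balls eventually miss $\supp\psi$, and if $R=\emptyset$, then $|g_i|\lesssim2^i$.
In both cases $\la g_i,\psi\ra\to0$.

For $i\ge0$, the cubes $Q^*$ meeting $\supp\psi$ stay in a fixed bounded set.
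The term of \eqref{Moment} with $2^j\ell_Q\asymp1$ shows that $\ell_Q^{s+1}V(B_Q)\le C_\psi\,\nu(B_Q)^{1/p}$ for them.
Each term of $F-g_i=\sum_Q\{\phi_QF-\Pi_Q(\phi_QF)\}$ annihilates $\mathcal P_s$.
Subtracting Taylor polynomials from $\psi$ and using \eqref{Local} and \eqref{Projection}, we obtain
\begin{equation*}
|\la F-g_i,\psi\ra|\le C_\psi'\,2^i\sum\nolimits_Q\nu(B_Q)^{1/p}\le C_\psi'\,2^i\,\nu(\Omega_i)^{1/p},
\end{equation*}
which tends to $0$ by \eqref{LevelSets}. Thus $F=\sum_{i\in\Z}(g_{i+1}-g_i)$ in $\mathcal D'$.
\smallskip

\noindent$\bullet$ \textbf{Step 5: atoms.} For $Q\in\mathcal W_i$, set
\begin{equation*}
A_{i,Q}=\phi_QF_{i+1}+\sum\nolimits_{Q'\in\mathcal W_{i+1}}\Pi_{Q'}(\phi_{Q'}\phi_QF)-\Pi_Q(\phi_QF).
\end{equation*}
Only cubes with $Q'^*\cap Q^*\ne\emptyset$ contribute.
For them $\ell_{Q'}\lesssim\ell_Q$ and $\|\phi_Q\|_{Q'}\lesssim1$,
and each $Q'$ is related in this way to boundedly many $Q$.
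So $A_{i,Q}$ lives on a ball of radius $\asymp\ell_Q$ around $Q$, and $|A_{i,Q}|\lesssim2^i|w|$.
It annihilates $\mathcal P_s$, because $\phi_QF=\phi_QF_{i+1}+\sum_{Q'}\phi_{Q'}\phi_QF$.
The sum of this last identity over $Q$ converges absolutely in $\mathcal D'$, by Step 3,
and gives $\sum_Q\phi_QF_{i+1}=F_{i+1}-F_i$. Hence $\sum_QA_{i,Q}=g_{i+1}-g_i$.

Let us check that $d_Z\gtrsim\ell_Q$ on the support of $A_{i,Q}$. This is clear on $B_Q$.
Since $T\Omega_i\subset\Omega_{i+1}$, we have $\dist(z,\Omega_i^c)\lesssim d_Z(z)$ for $z\notin\Omega_{i+1}$,
which settles the term $\phi_QF_{i+1}$.
If $x\in B_{Q'}$, choose $z\notin\Omega_{i+1}$ with $|x-z|\lesssim\ell_{Q'}$. Then
\begin{equation*}
\ell_Q\lesssim\dist(z,\Omega_i^c)+\ell_{Q'}\lesssim d_Z(z)+\ell_{Q'}\lesssim d_Z(x).
\end{equation*}
Therefore $A_{i,Q}=C2^i\nu(B_Q)^{1/p}\,a_{i,Q}\,w$, where $a_{i,Q}$ is a $\nu$-atom.
The coefficients are controlled by \eqref{LevelSets}.
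The resulting series converges in $\Sch'$ by Proposition \ref{Synthesis}, and its sum is $F$ by Step 4.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{Theorem2}]
It remains to deduce (c) from (b). We only use that
\begin{equation}\label{Test}
\int(h_*a)^p\,d\nu\lesssim\|a\|_{L^\infty}^p\,\nu(B)
\end{equation}
if $a$ lives on an inner ball $B$ and $aw$ annihilates $\mathcal P_s$.
\smallskip

\noindent$\bullet$ \textbf{Step 1: $\nu$ is doubling.}
Let $B$ have radius $r$, let $B(x_0,\epsilon_Zr)\subset B$ be an inner ball as in Appendix A, and let $z\in2B$.
As these data vary, the functions
\begin{equation*}
f(\zeta)=H\bigl(\tfrac{x_0}r+\zeta,\tfrac zr\bigr)\big/M\bigl(\tfrac zr\bigr)
\end{equation*}
form a normal family on $\C^n$, by Lemma \ref{Complex}.
On $\R^n$ they satisfy $\max|f|=1$ and $|f(\zeta)|\lesssim(1+|\zeta|)^{-1}$,
so the closure of this family contains no polynomial.
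If $P$ is the orthogonal projection of $f$ onto $\mathcal P_s$ in $L^2(B(0,\epsilon_Z))$,
it follows that $\|f-P\|_{L^2(B(0,\epsilon_Z))}\gtrsim1$.
Hence $\eta=\overline{(f-P)}\,\mathbf 1_{B(0,\epsilon_Z)}$ annihilates $\mathcal P_s$, with $|\eta|\lesssim1$ and $\int\eta f\gtrsim1$.
The function
\begin{equation}\label{TestAtom}
a(y)=\eta\Bigl(\frac{y-x_0}r\Bigr)\frac{w(x_0)}{w(y)}
\end{equation}
satisfies $|a|\lesssim1$. By Proposition \ref{Diagonal}, Theorem \ref{HeatEstimates} and \eqref{AwayFromWalls},
we have $|e^{r^2L}a(z)|\gtrsim1$ and $|\nabla e^{r^2L}a|\lesssim r^{-1}$ on $3B$.
So $h_*a\gtrsim1$ on $B(z,\epsilon r)$ for a fixed $\epsilon>0$, and $\nu(B(z,\epsilon r))\lesssim\nu(B)$ by \eqref{Test}.
Boundedly many such balls cover $2B$.
\smallskip

Since every ball contains an inner ball of comparable radius,
it is now enough to prove \eqref{Reflection} and \eqref{Moment} for inner balls $B=B(x_0,r)$.
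Define $a$ by \eqref{TestAtom}, this time with $\eta=\partial_1^{s+1}\chi$,
where $\chi\in C_c^\infty(B(0,1))$ is fixed and $\int\chi=1$. Then $\|a\|_{m,x_0,r}\lesssim1$ for every $m$.
\smallskip

\noindent$\bullet$ \textbf{Step 2: proof of \eqref{Reflection}.}
Let $y\in\sigma_\alpha B$ and $t\le r^2$. By Lemma \ref{TestFunctions}.(b),
\begin{equation*}
e^{tL}a(y)=a(y)+t\,La(y)+\int_0^t(t-\tau)\,e^{\tau L}L^2a(y)\,d\tau.
\end{equation*}
As $W$ acts simply transitively on the chambers, $a$ vanishes near $y$ and
$La(y)=2k_\alpha\la\alpha,y\ra^{-2}a(\sigma_\alpha y)$.
By \eqref{Pairing}, Theorem \ref{HeatEstimates}, Lemma \ref{TestFunctions}.(a) and Lemma \ref{Distances},
\begin{equation*}
|e^{\tau L}L^2a(y)|\lesssim r^{-4}e^{-\delta_r(x_0,y)}\lesssim r^{-2}\la\alpha,x_0\ra^{-2}.
\end{equation*}
Take $t=\epsilon r^2$ with $\epsilon$ small. Since $k_\alpha\ne0$, we find that
$h_*a\gtrsim r^2\la\alpha,x_0\ra^{-2}$ on a ball of radius $\asymp r$ inside $\sigma_\alpha B$.
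Now \eqref{Reflection} follows from \eqref{Test} and Step 1.
\smallskip

\noindent$\bullet$ \textbf{Step 3: proof of \eqref{Moment}.}
Theorem \ref{Comparison} is now available and gives $\|\mathcal M_ma\|_{L^p(\nu)}^p\lesssim\nu(B)$.
Fix $\phi\in C_c^\infty(B(0,1))$ with $\phi(y)=y_1^{s+1}$ for $|y|\le\frac12$.
For $j\ge1$, the pairing of $a$ with $\phi\bigl(\frac{\cdot-x_0}{2^jr}\bigr)$ has modulus $\asymp2^{-j(s+1)}V(B)$.
Thus $\mathcal M_ma\gtrsim2^{-j(s+1)}V(B)/V(2^jB)$ on $2^jB$.
As $\nu(2^jB\smallsetminus2^{j-1}B)\asymp\nu(2^jB)$ by doubling, we obtain \eqref{Moment}.
\end{proof}

\begin{example}
Let $d\nu(x)=|x-x_0|^b\,dx$, where $b>-n$ and $x_0$ is not fixed by $W$.
Then $\nu(B(x,r))\asymp r^n(|x-x_0|+r)^b$.
Whatever the regular multiplicity, $H^p(\nu)=H^{p,s}_{\rm atom}(\nu)$ holds for large $s$,
with equivalent quasi-norms, if and only if $|b|\le2p$.
\end{example}

\section{Proof of Theorem \ref{Theorem1}}\label{SectionTheorem1}

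Assume first that $w$ is locally integrable, and take $\nu=\mu$.
By Lemma \ref{Volume}.(b) and Lebesgue's differentiation theorem, atoms and $\nu$-atoms agree up to constant factors.
Condition \eqref{Reflection} holds because $\mu$ is $W$-invariant, and \eqref{Moment} becomes
\begin{equation*}
\sup_B\,\sum_{j=1}^\infty2^{-j(s+1)p}\Bigl(\frac{V(2^jB)}{V(B)}\Bigr)^{1-p}<\infty.
\end{equation*}
By Lemma \ref{Volume}.(c), this is equivalent to $(s+1)p>\mathbf N(1-p)$. We conclude by Theorem \ref{Theorem2}.

Assume next that $w$ is not locally integrable.
By homogeneity, every neighborhood of the origin has infinite measure.
On an inner ball, the Gaussian $h_1(0,\cdot)$ is not a polynomial,
so there is an atom $a$ with $e^La(0)\ne0$.
By continuity $h_*a$ is bounded below near the origin. Hence $a\notin H^p$.
\hfill$\square$

\section{Appendices}

\subsection{Appendix A: Measure of balls}

By its definition, $V(x,r)$ is $W$-invariant in $x$, homogeneous in $(x,r)$, and satisfies
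\begin{gather}
V(x,2r)\asymp V(x,r),\qquad V(y,r)\lesssim\Bigl(1+\frac{d(x,y)}r\Bigr)^CV(x,r),\label{Moderate}\\
V(x,r)\asymp r^n|w(y)|\qquad\text{if }|x-y|\lesssim r\lesssim d_Z(y).\label{AwayFromWalls}
\end{gather}
The set $\{d_Z<2\epsilon r\}$ fills a proportion $O(\epsilon)$ of the Lebesgue measure of $B(x,\frac r2)$.
Hence there is $\epsilon_Z\in(0,\frac12)$ such that every ball of radius $r$ contains an inner ball of radius $\epsilon_Zr$.

Every sequence $(y_j)$ in $\R^n$ has a subsequence along which each $|\la\alpha,y_j\ra|$
is either bounded or tends to infinity. The roots of the first kind form a parabolic subsystem $R'$.
Projecting onto its span and extracting again, we can write
\begin{equation}\label{Splitting}
y_j=b_j+y_j',\qquad y_j'\to y',\qquad b_j\perp R',\qquad|\la\alpha,b_j\ra|\to\infty\quad\forall\;\alpha\notin R'.
\end{equation}

\begin{lemma}\label{Volume}
Let $k$ be any complex multiplicity.
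\begin{itemize}
\item[(a)] The weight $w$ is locally integrable if and only if \eqref{Integrability} holds.
\item[(b)] In this case, $\mu(B)\asymp V(B)$ for all balls.
\item[(c)] $V(\lambda B)\lesssim\lambda^{\mathbf N}V(B)$ for all balls and all $\lambda\ge1$,
and there is $b\in\R^n$ such that $V(b,r)\asymp r^{\mathbf N}$ for $0<r\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We argue by induction on the rank and may assume that $R$ spans $\R^n$.
In polar coordinates, $w$ is locally integrable if and only if
$n+2\Re\gamma>0$ and $w$ is integrable near every $b\ne0$.
For small $z$, $|w(b+z)|$ is comparable to the modulus of the weight of $R\cap b^\perp$ at $z$.
That weight is homogeneous, and the systems $R\cap b^\perp$ are exactly the proper parabolic subsystems.

(b) By rescaling, consider balls of radius $1$. Along a sequence \eqref{Splitting},
$\mu(B(y_j,1))/V(y_j,1)$ tends to the same ratio for $R'$ at $y'$, which is positive, and finite by (a).

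(c) Fix $x$ and let $R_r$ be the parabolic subsystem spanned by the roots with $|\la\alpha,x\ra|\le r$.
Then $r_\alpha=\inf\{r\mid\alpha\in R_r\}$ is comparable to $|\la\alpha,x\ra|$.
So $V(x,r)\asymp r^n\prod_{\alpha\in R^+}\max\{r,r_\alpha\}^{2\Re k_\alpha}$,
and the logarithmic derivative of this function of $r$ is $(n+2\Re\gamma(R_r))/r\le\mathbf N/r$ almost everywhere.
For the second claim, choose $b$ such that $R\cap b^\perp$ attains the maximum defining $\mathbf N$.
\end{proof}

\begin{lemma}\label{Porosity}
If $\nu$ is doubling, then $\nu(B\cap\{d_Z<\epsilon r\})/\nu(B)\to0$ as $\epsilon\to0$, uniformly in $B=B(x,r)$.
\end{lemma}

\begin{proof}
Let $\epsilon\le1$ and let $(x_i)$ be a maximal $2\epsilon r$-separated subset of $X_\epsilon=B\cap\{d_Z<\epsilon r\}$.
The balls $B(x_i,\epsilon r)$ are disjoint, and each contains an inner ball of radius $\epsilon_Z\epsilon r$.
By doubling,
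\begin{equation*}
\nu(X_\epsilon)\lesssim\nu\bigl(2B\cap\{\epsilon_Z\epsilon r\le d_Z<2\epsilon r\}\bigr).
\end{equation*}
For $\epsilon=(\epsilon_Z/2)^j$, $1\le j\le J$, the sets on the right are disjoint and those on the left decrease.
Hence $\nu(X_\epsilon)\lesssim\nu(B)/J$ for $\epsilon\le(\epsilon_Z/2)^J$.
\end{proof}

\subsection{Appendix B: Distances}

\begin{lemma}\label{Distances}
\begin{itemize}
\item[(a)] $\delta_r$ is a distance, which decreases with $r$.
Moreover $\delta_r(x,y)=\delta_r(\sigma x,\sigma y)=\delta_1(\frac xr,\frac yr)\le\frac{|x-y|}r$.
\item[(b)] $\frac12\bigl(1+\frac{|x-y|}r\bigr)^2\le e^{\delta_r(x,y)}\le\bigl(1+\frac{2|x-y|}r\bigr)^{2|W|}e^{d(x,y)/r}$.
\item[(c)] $e^{-\delta_r(x,y)}\le\frac{2r}t\,e^{-\delta_t(x,y)}$ if $r\le t\le|x-y|$.
\item[(d)] If $\nu$ is doubling and satisfies \eqref{Reflection}, then
$\nu(B(x,r))\lesssim e^{p\,\delta_r(x,y)}\,\nu(B(y,r))$.
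\end{itemize}
\end{lemma}

\begin{proof}
The lower bound in (b) follows from $(1+a)(1+b)\ge1+a+b$
and from $e^a\ge\frac12(1+a)^2$, applied to the total cost of the moves. Then (a) is immediate.
If the wall $\alpha^\perp$ strictly separates $x$ from $y$,
then $|\sigma_\alpha x-y|<|x-y|$ and $|x-\sigma_\alpha x|\le2|x-y|$.
After fewer than $|W|$ such reflections, we reach a point of a closed chamber containing $y$.
Its distance to $y$ is $d(x,y)$, and this gives the upper bound in (b).

(c) The function $\varphi(a)=\log\frac{1+a/r}{1+a/t}$ is increasing, concave and vanishes at $0$, hence it is subadditive.
The cost of a step of length $a$ at scale $r$ exceeds its cost at scale $t$ by at least $\varphi(a)$.
Thus $\delta_r(x,y)-\delta_t(x,y)\ge\varphi(|x-y|)\ge\log\frac t{2r}$.

(d) Consider a chain $x=z_0,\dots,z_J=y$, whose moves have total length $\ell$.
Let $\sigma_j$ be the product of the reflections used in the first $j$ steps.
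The point $\sigma_j^{-1}z_j$ changes only at moves, so $|z_i-z_j|\le\ell$ if $\sigma_i=\sigma_j$.
Starting from $i=0$, jump to the last $j$ with $\sigma_j=\sigma_i$, perform the next step, which is a reflection, and repeat.
We reach $y$ with at most $|W|$ jumps and fewer than $|W|$ of the original reflections. Hence
\begin{equation*}
\frac{\nu(B(x,r))}{\nu(B(y,r))}\lesssim\Bigl(1+\frac\ell r\Bigr)^{N_\nu|W|}
\prod_{\text{reflections}}\Bigl(1+\frac{|z_j-z_{j+1}|}r\Bigr)^{2p}.
\end{equation*}
The first factor is $\lesssim e^{p\ell/r}$, and we take the infimum over all chains.
\end{proof}

\subsection{Appendix C: Regular multiplicities}

The algebraic facts below belong to the theory of singular multiplicities \cite{DJO}.
The first proof uses the localization of Bezrukavnikov-Etingof \cite{BezrukavnikovEtingof}.
The analytic continuation of $w$ follows the method of \cite{Atiyah},
and its poles were studied by Etingof \cite{Etingof}.
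We give proofs of the precise statements that we need.

\begin{lemma}\label{Heredity}
If $k$ is regular for $R$, it is regular for every parabolic subsystem $R'$.
\end{lemma}

\begin{proof}
Write $R'=R\cap b^\perp$. In the ring of holomorphic germs at $0$, let $\mathcal J'$ be the ideal generated by
the polynomials $P$ such that $P(0)=0$ and $D'_\xi P=0$ for all $\xi$.
These polynomials form a $W'$-stable space, and
\begin{equation*}
D'_\xi(gP)=(\partial_\xi g)P+\sum_{\alpha\in R'\cap R^+}k_\alpha\la\alpha,\xi\ra\,
\frac{g-g\circ\sigma_\alpha}{\la\alpha,\cdot\ra}\;P\circ\sigma_\alpha\,.
\end{equation*}
Thus $\mathcal J'$ is stable under the $D'_\xi$.
Let $\mathcal J$ be the space of polynomials $f$ such that $f(\sigma(b+\cdot))\in\mathcal J'$ for all $\sigma\in W$.
Near $b$, $D_\xi-D'_\xi$ is a combination of elements of $W$ with holomorphic coefficients.
By equivariance, $\mathcal J$ is therefore stable under the $D_\xi$. Its elements vanish at $b$.
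If $k$ is not regular for $R'$, there is $P\ne0$ as above, and $\mathcal J$ contains $\prod_{\sigma\in W}P(\sigma x-b)$.
A nonzero element of $\mathcal J$ of least degree is then nonconstant and annihilated by all the $D_\xi$.
\end{proof}

\begin{proposition}\label{Weight}
If $k$ is regular, there is $\w\in\Sch'$ with the following properties.
\begin{itemize}
\item[(a)] $\w=w$ outside $Z$, and $\w$ is homogeneous of degree $2\gamma$.
\item[(b)] $\la\w,(D_\xi f)\,g\ra=-\la\w,f\,D_\xi g\ra$ if $f\in\Sch$ and $g$ is in $\Sch$ or is a polynomial.
\item[(c)] $c_k=\la\w,e^{-|x|^2/2}\ra\ne0$ and $\la\w,h_t(x,\cdot)\ra=1$.
\item[(d)] There is $m_0\in\N$ such that $|\la\w,\phi\ra|\lesssim V(B)$ for all $m_0$-bumps $\phi$ on all balls $B$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $w_\lambda$ be the weight of the multiplicity $k+\lambda$, for $\Re\lambda$ large.
Cut each chamber into sectors $\la\alpha_1,x\ra\ge\dots\ge\la\alpha_l,x\ra>0$, where the $\alpha_i$ are its simple roots,
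and use the coordinates $\la\alpha_i,x\ra=t_1\cdots t_i$ on the span of $R$.
Each root becomes a monomial times a smooth nonvanishing function of $(t_2,\dots,t_l)\in[0,1]^{l-1}$.
Integrations by parts in the $t_i$ extend $\lambda\mapsto w_\lambda\in\Sch'$ meromorphically to $\C$.

Let $\w\ne0$ be the leading Laurent coefficient at $\lambda=0$.
It inherits homogeneity and (b) from the corresponding identities for large $\Re\lambda$.
By (b), the linear form $\Lambda(Q)=\la\w,Qe^{-|x|^2/2}\ra$ on polynomials satisfies
\begin{equation}\label{Moments}
\Lambda(x_jQ)=\Lambda(D_{e_j}Q).
\end{equation}
If $\Lambda(1)=0$, then $\Lambda=0$ by induction on the degree.
The Fourier transform of $e^{-|x|^2/2}\w$, which is entire, would then vanish. Hence $c_k\ne0$.
By (b) and the heat equation, $\la\w,h_t(x,\cdot)\ra$ does not depend on $t$.
By homogeneity it equals $\la\w,h_{1/2}(x/\sqrt{2t},\cdot)\ra$, which tends to $1$ as $t\to\infty$. This proves (c).

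Outside $Z$, $w_\lambda$ is entire in $\lambda$ and $w_0=w$.
If $\lambda=0$ were a pole, $\w$ would thus be supported in $Z$.
Theorem \ref{HeatEstimates}, whose proof does not involve $\w$,
would then give $\la\w,h_t(x,\cdot)\ra\to0$ as $t\to0$ for $x\notin Z$, contradicting (c).
So $\w$ is the value of $w_\lambda$ at $0$, and (a) holds.

By Lemma \ref{Heredity}, each parabolic subsystem has its own distribution $\w'$.
Let $m_0$ be the largest of their orders.
If (d) fails, then by homogeneity it fails along balls $B(y_j,1)$ satisfying \eqref{Splitting}.
On these balls, for large $j$, analytic continuation gives
$\w=\w'\prod_{\alpha\in R^+\smallsetminus R'}|\la\alpha,\cdot\ra|^{2k_\alpha}$.
The product and its derivatives are $O(V(y_j,1))$ there.
As $\w'$ is invariant under translation by $b_j$ and $(y_j')$ is bounded, we reach a contradiction.
\end{proof}

\begin{lemma}
If $w$ is locally integrable, then $k$ is regular.
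\end{lemma}

\begin{proof}
In this case $w_\lambda$ is holomorphic for $\Re\lambda>0$ and tends to $w$ as $\lambda\searrow0$.
So $w$ satisfies the identity in Proposition \ref{Weight}.(b).
Let $P\ne0$ be a homogeneous polynomial annihilated by all the $D_\xi$.
Then $\Lambda(Q)=\int PQ\,e^{-|x|^2/2}w\,dx$ satisfies \eqref{Moments}, and $\Lambda(1)\ne0$ as above.
Hence the $W$-average of $P$ is nonzero.
This average is annihilated by the $D_\xi$, which act on invariant functions as the $\partial_\xi$.
It is therefore constant, and $P$ has degree $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDH}
J.-Ph.~Anker, N.~Ben Salem, J.~Dziuba\'nski, N.~Hamda,
\textit{The Hardy space $H^1$ in the rational Dunkl setting},
Constr. Approx. \textbf{42} (2015), 93--128; arXiv:1309.5567

\bibitem{ADH}
J.-Ph.~Anker, J.~Dziuba\'nski, A.~Hejna,
\textit{Harmonic functions, conjugate harmonic functions and the Hardy space $H^1$ in the rational Dunkl setting},
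J. Fourier Anal. Appl. \textbf{25} (2019), 2356--2418

\bibitem{Atiyah}
M.F.~Atiyah,
\textit{Resolution of singularities and division of distributions},
Comm. Pure Appl. Math. \textbf{23} (1970), 145--150

\bibitem{BezrukavnikovEtingof}
R.~Bezrukavnikov, P.~Etingof,
\textit{Parabolic induction and restriction functors for rational Cherednik algebras},
Selecta Math. \textbf{14} (2009), 397--425

\bibitem{CastroSzarek}
A.J.~Castro, T.Z.~Szarek,
\textit{On fundamental harmonic analysis operators in certain Dunkl and Bessel settings},
J. Math. Anal. Appl. \textbf{412} (2014), 943--963

\bibitem{CLWW}
D.-C.~Chang, J.~Li, C.~Wen, L.~Wu,
\textit{Non-radial Dunkl multipliers at the $L^2$-Sobolev threshold},
arXiv:2609.14298

\bibitem{CoifmanWeiss}
R.R.~Coifman, G.~Weiss,
\textit{Extensions of Hardy spaces and their use in analysis},
Bull. Amer. Math. Soc. \textbf{83} (1977), 569--645

\bibitem{Dunkl}
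C.F.~Dunkl,
\textit{Differential-difference operators associated to reflection groups},
Trans. Amer. Math. Soc. \textbf{311} (1989), 167--183

\bibitem{DJO}
C.F.~Dunkl, M.F.E.~de Jeu, E.M.~Opdam,
\textit{Singular polynomials for finite reflection groups},
Trans. Amer. Math. Soc. \textbf{346} (1994), 237--256

\bibitem{DH1}
J.~Dziuba\'nski, A.~Hejna,
\textit{Remark on atomic decompositions for the Hardy space $H^1$ in the rational Dunkl setting},
Studia Math. \textbf{251} (2020), 89--110

\bibitem{DH2}
J.~Dziuba\'nski, A.~Hejna,
\textit{Upper and lower bounds for the Dunkl heat kernel},
Calc. Var. Partial Differential Equations \textbf{62} (2023); arXiv:2111.03513

\bibitem{DHL1}
J.~Dziuba\'nski, A.~Hejna-\L y\.zwa,
\textit{H\"ormander's multiplier theorem on $H^p$-spaces in the rational Dunkl setting},
arXiv:2603.20555

\bibitem{DHL2}
J.~Dziuba\'nski, A.~Hejna-\L y\.zwa,
\textit{$H^p$ spaces in the Dunkl setting meet Coifman--Weiss--type atoms},
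arXiv:2609.17070

\bibitem{Etingof}
P.~Etingof,
\textit{Supports of irreducible spherical representations of rational Cherednik algebras of finite Coxeter groups},
Adv. Math. \textbf{229} (2012), 2042--2054

\bibitem{FeffermanStein}
C.~Fefferman, E.M.~Stein,
\textit{$H^p$ spaces of several variables},
Acta Math. \textbf{129} (1972), 137--193

\bibitem{deJeu}
M.F.E.~de Jeu,
\textit{The Dunkl transform},
Invent. Math. \textbf{113} (1993), 147--162

\bibitem{Langen}
L.~Langen,
\textit{Uniform bounds on the Dunkl kernel},
arXiv:2607.02176

\bibitem{Latter}
R.H.~Latter,
\textit{A characterization of $H^p(\R^n)$ in terms of atoms},
Studia Math. \textbf{62} (1978), 93--101

\bibitem{Opdam}
E.M.~Opdam,
\textit{Dunkl operators, Bessel functions and the discriminant of a finite Coxeter group},
Compositio Math. \textbf{85} (1993), 333--373

\bibitem{Roesler2}
M.~R\"osler,
\textit{Generalized Hermite polynomials and the heat equation for Dunkl operators},
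Comm. Math. Phys. \textbf{192} (1998), 519--542

\bibitem{Roesler3}
M.~R\"osler,
\textit{Dunkl operators: theory and applications},
in \textit{Orthogonal polynomials and special functions} (Leuven, 2002),
Lect. Notes Math. \textbf{1817}, Springer-Verlag (2003), 93--135

\bibitem{RoeslerDeJeu}
M.~R\"osler, M.~de Jeu,
\textit{Asymptotic analysis for the Dunkl kernel},
J. Approx. Theory \textbf{119} (2002), 110--126

\bibitem{Stein}
E.M.~Stein,
\textit{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals},
Princeton Math. Ser. \textbf{43}, Princeton Univ. Press (1993)

\bibitem{StrombergTorchinsky}
J.-O.~Str\"omberg, A.~Torchinsky,
\textit{Weighted Hardy spaces},
Lect. Notes Math. \textbf{1381}, Springer-Verlag (1989)

\end{thebibliography}
\end{document}
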